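\documentclass{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{assM}{Assumptions M}
\newtheorem*{assL}{Assumption L}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sr}{\mathcal{S}_r}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Highest Density Regions on Manifolds\\ without the Curse of Dimensionality}
\author{Claude}
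\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing guarantees for estimating a highest density region on a $d$-dimensional manifold under a rolling ball condition require a sample size exponential in $d$. We show that a polynomial sample size is enough if a ball of radius $r$ rolls on both sides of the boundary and the error is measured in excess mass. This holds for bounded densities, with no smoothness assumption, on every compact manifold with bounded sectional curvature and positive Ricci curvature of order $d$. On the sphere, we determine the minimax risk up to universal constants for all $d\ge4$, $r\le1/2$ and $d\le n\le e^{d^2}$. In particular, error $\varepsilon$ costs $d^{\Theta(1/(r^2\varepsilon))}$ observations in high dimension. For uniform distributions, the optimal risk is attained by thresholding a polynomial kernel estimator that does not depend on $r$. The exponential cost returns if the ball rolls on only one side, or if the error is measured in Hausdorff distance.
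\end{abstract}

\section{Introduction}
\label{sec:intro}

How many observations does it take to see where a population is concentrated? The usual way of making this question precise is through highest density regions (HDRs). If $f$ is the density of the population, its HDR of level $\lambda$ is
\[
L(\lambda)=\{x\colon f(x)\ge\lambda\},\qquad\lambda>0.
\]
These sets define clusters and outliers, and the support of a uniform distribution is a particular case.

The question is most pressing when the sample space has high dimension. For example, vectors of $d+1$ measurements normalized to unit length are points of the sphere $\Sp^d$, and planar shapes described by many landmarks are points of a complex projective space. A ball of radius $r<1$ occupies less than a fraction $r^d$ of $\Sp^d$. Hence, unless the sample size $n$ is exponential in $d$, almost all such balls are empty, and a method that inspects the data locally has nothing to work with.

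HDR estimation has a large literature. The excess mass approach of \citet{Hartigan1987}, \citet{Muller1991} and \citet{Polonik1995} incorporates shape information, at the price of a hard optimization problem. Minimax rates for smooth boundaries are due to \citet{Mammen1995} and \citet{Tsybakov1997}, and adaptation was studied by \citet{Singh2009}. \citet{Walther1997} introduced granulometric smoothing, a simple method for sets such that a ball of radius $r$ rolls freely inside and outside them; see also \citet{RC2019}. On manifolds, \citet{Cholaquidis2022} analyze plug-in estimators, and \citet{Bolon2024} extend granulometric smoothing and select its radius from the data. All these results treat $d$ as fixed, and their rates have exponents of order $1/d$. \citet{Bolon2024} point out that their estimator is subject to the curse of dimensionality. Indeed, it is a union of at most $n$ balls, so on $\Sp^d$ it covers almost nothing when the radius is below $1$ and $n$ is subexponential. In classification, \citet{Narayanan2009} study boundaries with the same regularity, and their bounds are also exponential in $d$.

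This paper shows that the rolling condition itself removes the curse. On $\Sp^d$, for densities bounded with respect to the uniform distribution, the minimax risk is
\begin{equation}
\label{eq:kn}
\min\Big\{1,\frac1{r^2k_n}\Big\},
\qquad\text{where}\qquad
k_n=\begin{cases}
\dfrac{\log n}{\log(ed/\log n)},& d\le n\le e^d,\\[3mm]
d\,n^{2/d},& e^d<n\le e^{d^2},
\end{cases}
\end{equation}
up to constants that depend on none of $n$, $d$ and $r$. The loss is the excess mass or, for uniform distributions, the volume of the symmetric difference. If $n=d^s$ and $d$ is large, then $k_n$ is close to $s$. So any fixed accuracy is reached with polynomially many observations, and \eqref{eq:kn} gives the order of the exponent. In the second regime, $n^{-2/d}$ is within a factor $e^2$ of the classical rate $n^{-2/(d+1)}$, and \eqref{eq:kn} identifies its constant as $1/(r^2d)$. The upper bounds hold on general compact manifolds. They allow discontinuous densities, for which \citet{Bolon2024} ask for a computationally feasible method.

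The explanation is geometric. Along a geodesic normal to the boundary, the logarithm of the volume element has second derivative $O(d/r^2)$. On at least one of the two sides, the volume element therefore stays bounded below up to distance $r/\sqrt d$. Consequently, the normalized area of the boundary is $O(\sqrt d/r)$, only $O(1/r)$ times that of an equator.

The closest earlier work comes from learning theory. \citet{Klivans2008} showed that sets of bounded Gaussian surface area can be learned with polynomials of low degree. \citet{Kontonis2019} used this to recover a set from observations inside it, and \citet{Pesenti2026} obtained a degree of order $(\text{area}/\varepsilon)^2$, up to logarithms. The use of surface area and of low frequency thresholds is taken from this line of work. \citet{Jog2020} bounds the surface area under a one-sided rolling condition, with constants that grow with $d$. For regression of Lipschitz functions in Gaussian space, \citet{Bizeul2025} find the minimax squared error $\log d/\log n$.

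Three further ingredients are needed for \eqref{eq:kn}. The first is the area bound above, which by itself suggests the exponent $1/(r^2\varepsilon^2)$. The second is a dimension-free approximation theorem of second order, which lowers the exponent to $1/(r^2\varepsilon)$. The third is a construction of rolling sets with the largest possible area, which shows that this exponent is optimal.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:estimators} defines the estimators. Their risk is bounded in Section~\ref{sec:rates}. Section~\ref{sec:minimax} states the minimax theorem, and Section~\ref{sec:necessity} shows that its main hypotheses cannot be dropped. Section~\ref{sec:discussion} discusses what remains open. The proofs are deferred to three appendices: Appendix~\ref{app:geom} for the geometry, Appendix~\ref{app:upper} for the upper bounds and Appendix~\ref{app:lower} for the lower bounds.

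\section{Preliminaries and notation}
\label{sec:notation}

The letters $c$ and $C$, with or without subscripts, denote positive universal constants. They never depend on the dimension or on the manifold.

\subsection{Manifolds and density functions}
Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge2$, and let $\mu$ be its volume measure normalized to total mass one. Densities, norms $\norm{\cdot}$ and inner products of functions refer to $\mu$. The sample $X_1,\dots,X_n$ is i.i.d.\ with distribution $P$ and density $f$, and $P_n$ is its empirical distribution. The concentration of $f$ is measured by
\[
\mathcal K(f)=\int f\log(e+f)\,d\mu\ge1,
\]
which differs from the Kullback--Leibler divergence of $P$ from $\mu$ by at most $e$.

\subsection{Rolling sets}
Let $B_r[x]$ be the closed geodesic ball with center $x$ and radius $r$. The opening $\Psi_r(A)$ is the union of all the balls $B_r[x]$ contained in $A$. Define
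\[
\Sr=\big\{S\subset M\text{ closed}\colon\Psi_r(S)=S\text{ and }\Psi_r(S^c)=S^c\big\}.
\]
This class grows as $r$ decreases.

\subsection{Excess mass loss}
The set $L(\lambda)$ maximizes the excess mass $P(A)-\lambda\mu(A)$. The amount by which a set $A$ misses the maximum is
\[
\Ex_\lambda(A)=\int_{A\triangle L(\lambda)}|f-\lambda|\,d\mu .
\]
This loss controls the probability of misclassifying a new observation, since for every $\eta>0$
\[
P\big(A\triangle L(\lambda)\big)\le P\big(|f-\lambda|<\eta\lambda\big)+(1+1/\eta)\,\Ex_\lambda(A).
\]

\subsection{Eigenfunctions and smoothing}
Let $0=\nu_0<\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $-\Delta$, with orthonormal eigenfunctions $\psi_j$. For $m\ge1$, let $V_m$ be the span of $\psi_0,\dots,\psi_{m-1}$.

Fix an even Schwartz probability density $w$ on $\R$, with $w(0)>0$, whose Fourier transform $\hat w(\xi)=\int w(s)\cos(s\xi)\,ds$ is nonnegative and vanishes for $|\xi|\ge1$. For instance, take for $\hat w$ the normalized convolution with itself of a smooth even nonnegative bump supported in $(-1/2,1/2)$. Define
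\[
T_mg=\sum_j\hat w\big(\sqrt{\nu_j/\nu_m}\big)\langle g,\psi_j\rangle\psi_j\in V_m .
\]

\section{The new HDR estimators}
\label{sec:estimators}

Three estimators are considered. None of them uses $r$.

The first one is an excess mass estimator. Given integers $m,I\ge1$, let $\mathcal A_{m,I}$ be the class of unions of $I$ sets of the form $\{Q\ge0\}$, with $Q\in V_m$. Let $L_n(\lambda)$ be a member of $\mathcal A_{m,I}$ that maximizes $P_n(A)-\lambda\mu(A)$ up to $1/n$.

The second one is designed for a uniform distribution on an unknown set, and it involves no optimization:
\begin{equation}
\label{eq:Sn}
f_n=\sum_j\hat w\big(\sqrt{\nu_j/\nu_m}\big)(P_n\psi_j)\,\psi_j,
\qquad
S_n=\big\{f_n\ge\tfrac12\norm{f_n}^2\big\}.
\end{equation}
On $\Sp^d$, the addition formula for spherical harmonics gives $f_n(x)=n^{-1}\sum_iK(\langle x,X_i\rangle)$, where $K$ is an explicit combination of Gegenbauer polynomials. Likewise, $\norm{f_n}^2$ is a double sum over the sample. Thus, for $m\le n$, membership in $S_n$ is decided in a number of operations polynomial in $n$ and $d$.

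The third one applies to general densities. Like granulometric smoothing, it filters a pilot estimator. The opening is replaced by one step of the threshold dynamics of \citet{Merriman1994}. Given $t>0$, proceed as follows.
\begin{enumerate}[label=\textit{Step \arabic*:},leftmargin=0.7in]
\item Compute $\tilde f_n=\sum_{j\colon\nu_j<\nu_m}e^{-t\nu_j}(P_n\psi_j)\,\psi_j$.
\item Form the pilot set $U_n=\{\tilde f_n\ge\lambda\}$.
\item Return $\tilde L_n(\lambda)=\{e^{t\Delta}\one_{U_n}\ge1/2\}$.
\end{enumerate}
The quantity in Step 3 is the probability that a Brownian motion ends in $U_n$, so it can be evaluated by simulation. An evaluation error of $1/4$ at most doubles the risk bound below.

\section{Convergence rates of the HDR estimators}
\label{sec:rates}

\subsection{Assumptions on the manifold $M$}

\begin{assM}
\leavevmode
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} All sectional curvatures of $M$ lie in $[-r^{-2},r^{-2}]$.
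\item\label{M2} The Ricci curvature of $M$ is at least $\kappa(d-1)$, for some $\kappa>0$.
\end{enumerate}
\end{assM}

Assumption~\ref{M1} can always be arranged by decreasing $r$. Assumption~\ref{M2} is used only to bound the eigenvalues. Both hold with $\kappa=1$ and any $r\le1/2$ on spheres and on real and complex projective spaces. On a product of $q$ equal unit spheres of dimension at least two, they hold with $\kappa=1/(2q)$.

\begin{prop}
\label{prop:eigen}
Let $k_n$ be as in \eqref{eq:kn}.
\begin{enumerate}[label=(\alph*)]
\item Under \ref{M2}, if $d\le n\le e^d$ and $m=\lfloor\sqrt n\rfloor$, then $\nu_m\ge c\kappa d\,k_n$ and $\sqrt{m/n}\le C/k_n$.
\item If $M=\Sp^d$ and $e^d<n\le e^{d^2}$, the same inequalities hold with $\kappa=1$ for an explicit $m=m(n,d)\le n$.
\end{enumerate}
\end{prop}

\subsection{Assumptions on the HDRs}

Fix a ratio $R\ge2$ and an integer $I\ge1$.

\begin{assL}
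The level $\lambda$ is such that $L(R^i\lambda)\in\Sr$ for $i=0,\dots,I-1$.
\end{assL}

If $f\le R\lambda$, the choice $I=1$ suffices, and then only the target set is constrained. In that case Assumption~L is implied by conditions (L1) and (L2) of \citet{Bolon2024}, with $r$ equal to their constant $\delta$. Neither continuity of $f$ nor a condition on its slope is required. Larger values of $I$ accommodate densities that range over many orders of magnitude.

The next two results describe the class $\Sr$ in high dimension.

\begin{prop}
\label{prop:area}
Under \ref{M1}, every $S\in\Sr$ with $v=\mu(S)>0$ satisfies
\[
\frac{\mathrm{Area}(\partial S)}{\mathrm{Vol}(M)}\le C\,\frac{\sqrt d}{r}\,v\sqrt{\log(e/v)} .
\]
\end{prop}

On $\Sp^d$ and for $v\le1/2$, this reverses the isoperimetric inequality up to a factor $C/r$.

\begin{theorem}
\label{th:approx}
Under \ref{M1}, every $S\in\Sr$ with $v=\mu(S)>0$ satisfies, for all $m\ge1$,
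\[
\mu\big(S\triangle\{T_m\one_S\ge1/2\}\big)\le C\,v\log(e/v)\,\frac{d}{r^2\nu_m}.
\]
\end{theorem}

The function $T_m\one_S$ blurs the boundary over a width $\nu_m^{-1/2}$. Theorem~\ref{th:approx} shows that its middle level locates the boundary with an error of the smaller order $\nu_m^{-1}$.

\subsection{Risk bounds}

\begin{theorem}
\label{th:hdr}
Assume \ref{M1}, and let $\Lambda$ be any set of levels satisfying Assumption~L. Then
\[
\E\sup_{\lambda\in\Lambda}\Big[\Ex_\lambda\big(L_n(\lambda)\big)-P(f>R^I\lambda)\Big]
\le CR\,\mathcal K(f)\,\frac{d}{r^2\nu_m}+C\sqrt{\frac{mI\log(2I)}{n}} .
\]
\end{theorem}

The bound is uniform in $\lambda$, so it also covers levels in $\Lambda$ that are chosen from the data, for instance to reach a given probability content.

\begin{theorem}
\label{th:explicit}
Assume \ref{M1}, and let $1\le m\le n$.
\begin{enumerate}[label=(\alph*)]
\item If $P$ is uniform on $S\in\Sr$ and $v=\mu(S)$, then
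\[
\E\min\Big\{1,\frac{\mu(S_n\triangle S)}{v}\Big\}\le C\log(e/v)\,\frac{d}{r^2\nu_m}+C\sqrt{\frac mn}.
\]
\item If $f\le R\lambda$ and $L(\lambda)\in\Sr$, then
\[
\E\,\Ex_\lambda\big(\tilde L_n(\lambda)\big)\le CR\bigg(\frac{\sqrt{t\,d\log(e+\lambda)}}{r}+e^{-t\nu_m}+\sqrt{\frac mn}\bigg).
\]
\end{enumerate}
\end{theorem}

Assumptions~M force $\kappa r^2\le1$. Hence Proposition~\ref{prop:eigen}a and the last two theorems give the following bounds.

\begin{cor}
\label{cor:poly}
Under Assumptions~M, let $d\le n\le e^d$, $f\le R\lambda$ and $L(\lambda)\in\Sr$. Take $m=\lfloor\sqrt n\rfloor$, $I=1$ and $t=\log(e+k_n)/\nu_m$. Then
\[
\E\,\Ex_\lambda\big(L_n(\lambda)\big)\le\frac{CR\,\mathcal K(f)}{\kappa r^2k_n},
\qquad
\E\,\Ex_\lambda\big(\tilde L_n(\lambda)\big)\le CR\sqrt{\frac{\log(e+\lambda)\log(e+k_n)}{\kappa r^2k_n}} .
\]
\end{cor}

Since $k_n\ge c\log n/\log d$, both estimators reach any fixed accuracy with a sample size polynomial in $d$, for fixed $\lambda$, $R$, $\kappa$ and $r$. For $L_n(\lambda)$, the sample size is still subexponential if $\lambda$ varies with $d$ and $\mathcal K(f)=o(d)$.

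\section{The minimax risk on the sphere}
\label{sec:minimax}

Let $M=\Sp^d$, and define
\[
\mathcal R^{\mathrm{unif}}=\inf_{\hat S}\sup_{S}\E\,\mu(\hat S\triangle S),
\qquad
\mathcal R^{\mathrm{hdr}}=\inf_{\hat L}\sup_f\E\,\Ex_{1/2}(\hat L).
\]
The infima run over all estimators based on $n$ observations. The first supremum runs over the uniform distributions on sets $S\in\Sr$ with $\mu(S)\ge1/2$. The second runs over all densities $f\le2$ with $L(1/2)\in\Sr$. The following theorem is the main result of the paper.

\begin{theorem}
\label{th:minimax}
Let $d\ge4$, $0<r\le1/2$ and $d\le n\le e^{d^2}$. Then both $\mathcal R=\mathcal R^{\mathrm{unif}}$ and $\mathcal R=\mathcal R^{\mathrm{hdr}}$ satisfy
\[
c\min\Big\{1,\frac1{r^2k_n}\Big\}\le\mathcal R\le C\min\Big\{1,\frac1{r^2k_n}\Big\}.
\]
With $m$ as in Proposition~\ref{prop:eigen} and $I=1$, the upper bounds are attained by $S_n$ and $L_n(1/2)$, respectively, simultaneously for all $r$.
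\end{theorem}

\begin{remark}
Fix $r\le1/2$ and $\varepsilon\le c$. For all large $d$, the smallest sample size with minimax risk at most $\varepsilon$ lies between $d^{\,c/(r^2\varepsilon)}$ and $d^{\,C/(r^2\varepsilon)}$. The rolling radius, which affects only constants when $d$ is fixed, thus determines the exponent when $d$ is large.
\end{remark}

\section{The role of the assumptions}
\label{sec:necessity}

Each of three natural changes to the problem restores the exponential cost, even for uniform distributions.

\begin{prop}
\label{prop:curse}
Let $M=\Sp^d$, $d\ge4$, $r\le1/10$ and $n\le c(5r)^{-d}$, and let the data be uniform on a closed set $S$. In each of the following problems the minimax risk is at least a universal constant.
\begin{enumerate}[label=(\alph*)]
\item $S\in\Sr$, $\mu(S)\ge1/2$, and the loss is the Hausdorff distance.
\item $\mu(S)\ge1/2$, only one of the conditions $\Psi_r(S)=S$ and $\Psi_r(S^c)=S^c$ is imposed (either one), and the loss is $\mu(\hat S\triangle S)$.
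\item $S\in\Sr$ has arbitrary positive volume, and the loss is $\min\{1,\mu(\hat S\triangle S)/\mu(S)\}$.
\end{enumerate}
\end{prop}

By part (b), the second rolling condition makes the difference between a polynomial and an exponential sample size. In part (c), $\mu(S)\ge(r/\pi)^d$ and so $\mathcal K(f)\le Cd\log(1/r)$. Hence the condition $\mathcal K(f)=o(d)$ for a subexponential sample size cannot be relaxed to $\mathcal K(f)=O(d)$.

\section{Discussion and future work}
\label{sec:discussion}

The shape condition behind granulometric smoothing determines a set, up to a small volume, from a sample that leaves almost every ball of radius $r$ empty. Theorem~\ref{th:minimax} also shows the limits of this gain. While $n$ is polynomial in $d$, the risk decreases only like $1/\log n$, and no estimator does better.

Several questions remain open. For uniform distributions the optimal estimator is explicit. For general densities, $L_n(\lambda)$ requires a combinatorial optimization, and our bound for the explicit estimator $\tilde L_n(\lambda)$ is roughly the square root of the optimal one. We do not know whether this gap can be closed in polynomial time. We also do not know whether the linear dependence on $\mathcal K(f)$ is sharp when $1\ll\mathcal K(f)\ll d$. Finally, the lower bound is proved only on spheres. It would be interesting to know on which other manifolds the eigenvalues determine the minimax risk, starting with flat tori, where \ref{M2} fails.

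\begin{thebibliography}{99}
\small
\bibitem[B\'erard and Gallot(1984)]{Berard1984} B\'erard, P. and Gallot, S. (1984). In\'egalit\'es isop\'erim\'etriques pour l'\'equation de la chaleur et application \`a l'estimation de quelques invariants. \emph{S\'eminaire Goulaouic--Meyer--Schwartz 1983--1984}.
\bibitem[Bizeul and Klartag(2025)]{Bizeul2025} Bizeul, P. and Klartag, B. (2025). Entropy and learning of Lipschitz functions under log-concave measures. arXiv:2509.10355.
\bibitem[Blumer et~al.(1989)]{Blumer1989} Blumer, A., Ehrenfeucht, A., Haussler, D. and Warmuth, M.~K. (1989). Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36.
\bibitem[Bol\'on et~al.(2024)]{Bolon2024} Bol\'on, D., Casais, R.~M. and Rodr\'iguez-Casal, A. (2024). Granulometric smoothing on manifolds. arXiv:2407.07559.
\bibitem[Cannarsa and Sinestrari(2004)]{Cannarsa2004} Cannarsa, P. and Sinestrari, C. (2004). \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}. Birkh\"auser.
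\bibitem[Cheeger et~al.(1982)]{Cheeger1982} Cheeger, J., Gromov, M. and Taylor, M. (1982). Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.}, 17.
\bibitem[Cholaquidis et~al.(2022)]{Cholaquidis2022} Cholaquidis, A., Fraiman, R. and Moreno, L. (2022). Level set and density estimation on manifolds. \emph{J. Multivariate Anal.}, 189.
\bibitem[Hartigan(1987)]{Hartigan1987} Hartigan, J.~A. (1987). Estimation of a convex density contour in two dimensions. \emph{J. Amer. Statist. Assoc.}, 82.
\bibitem[Heintze and Karcher(1978)]{Heintze1978} Heintze, E. and Karcher, H. (1978). A general comparison theorem with applications to volume estimates for submanifolds. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 11.
\bibitem[Jog(2020)]{Jog2020} Jog, V. (2020). Reverse Euclidean and Gaussian isoperimetric inequalities for parallel sets with applications. arXiv:2006.09568.
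\bibitem[Klivans et~al.(2008)]{Klivans2008} Klivans, A.~R., O'Donnell, R. and Servedio, R.~A. (2008). Learning geometric concepts via Gaussian surface area. \emph{Proc. FOCS}.
\bibitem[Kontonis et~al.(2019)]{Kontonis2019} Kontonis, V., Tzamos, C. and Zampetakis, M. (2019). Efficient truncated statistics with unknown truncation. \emph{Proc. FOCS}.
\bibitem[Lasry and Lions(1986)]{Lasry1986} Lasry, J.-M. and Lions, P.-L. (1986). A remark on regularization in Hilbert spaces. \emph{Israel J. Math.}, 55.
\bibitem[Mammen and Tsybakov(1995)]{Mammen1995} Mammen, E. and Tsybakov, A.~B. (1995). Asymptotical minimax recovery of sets with smooth boundaries. \emph{Ann. Statist.}, 23.
\bibitem[Merriman et~al.(1994)]{Merriman1994} Merriman, B., Bence, J.~K. and Osher, S.~J. (1994). Motion of multiple junctions: a level set approach. \emph{J. Comput. Phys.}, 112.
\bibitem[Milman(2018)]{Milman2018} Milman, E. (2018). Spectral estimates, contractions and hypercontractivity. \emph{J. Spectr. Theory}, 8.
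\bibitem[M\"uller and Sawitzki(1991)]{Muller1991} M\"uller, D.~W. and Sawitzki, G. (1991). Excess mass estimates and tests for multimodality. \emph{J. Amer. Statist. Assoc.}, 86.
\bibitem[Narayanan and Niyogi(2009)]{Narayanan2009} Narayanan, H. and Niyogi, P. (2009). On the sample complexity of learning smooth cuts on a manifold. \emph{Proc. COLT}.
\bibitem[Pesenti et~al.(2026)]{Pesenti2026} Pesenti, L., Slot, L. and Wiedmer, M. (2026). Agnostic learning in (almost) optimal time via Gaussian surface area. arXiv:2603.06027.
\bibitem[Polonik(1995)]{Polonik1995} Polonik, W. (1995). Measuring mass concentrations and estimating density contour clusters: an excess mass approach. \emph{Ann. Statist.}, 23.
\bibitem[Rodr\'iguez-Casal and Saavedra-Nieves(2019)]{RC2019} Rodr\'iguez-Casal, A. and Saavedra-Nieves, P. (2019). Minimax Hausdorff estimation of density level sets. arXiv:1905.02897.
\bibitem[Singh et~al.(2009)]{Singh2009} Singh, A., Scott, C. and Nowak, R. (2009). Adaptive Hausdorff estimation of density level sets. \emph{Ann. Statist.}, 37.
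\bibitem[Tsybakov(1997)]{Tsybakov1997} Tsybakov, A.~B. (1997). On nonparametric estimation of density level sets. \emph{Ann. Statist.}, 25.
\bibitem[Tsybakov(2009)]{Tsybakov2009} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem[Vershynin(2018)]{Vershynin2018} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\bibitem[Walther(1997)]{Walther1997} Walther, G. (1997). Granulometric smoothing. \emph{Ann. Statist.}, 25.
\end{thebibliography}

\appendix

\section{Properties of rolling sets in high dimension}
\label{app:geom}

Throughout this appendix, \ref{M1} holds, $S\in\Sr$ and $v=\mu(S)>0$. Let $\Sigma=\partial S$, and let $\sigma$ be the area measure of $\Sigma$ divided by $\mathrm{Vol}(M)$. The signed distance $\phi=\dist(\cdot,S^c)-\dist(\cdot,S)$ is $1$-Lipschitz and positive inside $S$. If $S=M$, the statements below are trivial with $\phi\equiv+\infty$, so assume $\Sigma\ne\emptyset$. Put
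\[
\alpha=4\sqrt d/r,\qquad Z=2\sqrt{\log(e/v)}\ge2,\qquad a=\alpha Z .
\]

\subsection{Normal coordinates and proof of Proposition~\ref{prop:area}}

The first lemma is the usual description of a tube, as in \citet{Heintze1978}, with attention to regularity and to the dimension.

\begin{lemma}
\label{lem:tube}
The function $\phi$ is locally $C^{1,1}$ on $\{|\phi|<r/2\}$. The geodesics $\gamma_p(t)=\exp_p(t\nabla\phi(p))$, for $p\in\Sigma$ and $|t|\le r/4$, partition $\{|\phi|\le r/4\}$. They have unit speed and satisfy $\phi(\gamma_p(t))=t$ and $\gamma_p'=\nabla\phi$. In these coordinates
\[
d\mu=J_p(t)\,dt\,d\sigma(p),\qquad J_p(0)=1,
\]
and $J_p(t)\,d\sigma(p)$ is the normalized area measure of $\{\phi=t\}$. For almost every $p$, $J_p$ is smooth and positive, and $H_p=(\log J_p)'$ satisfies
\begin{equation}
\label{eq:H}
|H_p(0)|\le\frac{4d}{3r},\qquad|H_p'(t)|\le\alpha^2\quad\text{for }|t|\le r/4 .
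\end{equation}
\end{lemma}

\begin{proof}
Let $p\in\Sigma$. It lies in a ball $B_r[q]\subset S$, and $\phi(q)\ge r$. It is also a limit of points lying in $r$-balls contained in $S^c$. A limit point $y$ of their centers satisfies $\dist(p,y)\le r$ and $\phi(y)\le-r$. As $\phi$ is $1$-Lipschitz, minimizing segments from $y$ to $p$ and from $p$ to $q$ form one minimizing geodesic $\gamma_p\colon[-r,r]\to M$, along which $\phi(\gamma_p(t))=t$.

Suppose that $0<\phi(x)<r$, and let $p$ be a point of $\Sigma$ nearest to $x$. The broken geodesic from $y$ through $p$ to $x$ has length $\phi(x)-\phi(y)$. It is therefore minimizing, so it has no corner and $x$ lies on $\gamma_p$. Negative values of $\phi$ are treated in the same way.

Everywhere on $M$,
\[
r-\dist(\cdot,q)\le\phi\le\dist(\cdot,y)-r,
\]
with equality along $\gamma_p$. Both bounds are smooth near $\gamma_p(t)$ for $|t|<r$, because $\gamma_p$ minimizes beyond that point. Hence $\nabla\phi=\gamma_p'$ there, and different geodesics do not meet. By Hessian comparison and \ref{M1}, the Hessian of a distance function at distance $s$ is at most $r^{-1}\coth(s/r)$. So $\phi$ is locally semiconcave and semiconvex on $\{|\phi|<r/2\}$, and thus locally $C^{1,1}$ \citep[Cor.~3.3.8]{Cannarsa2004}. At almost every $p$ the shape operator $U(0)$ of $\Sigma$ exists, and the same two bounds give $\norm{U(0)}_{\rm op}\le r^{-1}\coth1\le4/(3r)$.

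The area formula for the Lipschitz map $(p,t)\mapsto\gamma_p(t)$ gives the stated measures, with $J_p=|\det Y|$. Here $Y''+\mathsf RY=0$ is the Jacobi equation, $Y(0)$ is the identity, $Y'(0)=U(0)$ and $\norm{\mathsf R}_{\rm op}\le r^{-2}$. The matrix $U=Y'Y^{-1}$ solves $U'=-U^2-\mathsf R$. By comparison with the scalar equation, $Y$ stays invertible for $|t|\le r/4$, and
\[
r\norm{U(t)}_{\rm op}\le\tan\big(\arctan(4/3)+1/4\big)<3 .
\]
Since $H_p=\operatorname{tr}U$, it follows that $|H_p'|\le10d/r^2\le\alpha^2$.
\end{proof}

The mean curvature $H_p(0)$ can be of order $d/r$ at some points. The next lemma shows that it is of order $\sqrt d/r$ on average when $v$ is not small. Write $z_p=|H_p(0)|/\alpha$ and $W_p=\exp(1+z_p/Z)$.

\begin{lemma}
\label{lem:moments}
For $|t|\le1/a$ one has $W_p^{-1}\le J_p(t)\le W_p$, and
\[
\int W_p^3\,d\sigma\le Cav,\qquad
\int H_p(t)^2J_p(t)\,d\sigma\le Ca^3v,\qquad
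\mu(|\phi|\le|t|)\le Cav|t| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:H}, $|\log J_p(t)-H_p(0)t|\le\alpha^2t^2/2$ for $|t|\le r/4$. This gives the bounds on $J_p$.

Integrate $J_p$ over the half of $\gamma_p$ on which $H_p(0)t\ge0$. Since $\alpha r/4=\sqrt d$ and $z_p\le\sqrt d/3$,
\begin{equation}
\label{eq:subg}
1\ge\frac1\alpha\int_\Sigma\int_0^{\sqrt d}e^{z_ps-s^2/2}\,ds\,d\sigma\ge\frac c\alpha\int e^{z_p^2/2}\,d\sigma .
\end{equation}
Integrating over the half inside $S$ gives
\begin{equation}
\label{eq:inside}
v\ge\frac1\alpha\int_\Sigma\int_0^1e^{-z_ps-s^2/2}\,ds\,d\sigma\ge\frac c\alpha\int\frac{d\sigma}{1+z_p}.
\end{equation}
Let $i\in\{0,2\}$. If $z_p\le Z$, then $(1+z_p)^iW_p^3\le CZ^{i+1}/(1+z_p)$. If $z_p>Z$, then
\[
(1+z_p)^iW_p^3\le Ce^{z_p^2/4}\le Ce^{-Z^2/4}e^{z_p^2/2}\le Cv\,e^{z_p^2/2}.
\]
So \eqref{eq:subg} and \eqref{eq:inside} yield $\int(1+z_p)^iW_p^3\,d\sigma\le C\alpha vZ^{i+1}$. The three inequalities follow, because $J_p(t)\le W_p^3$ and $|H_p(t)|\le\alpha(1+z_p)$ for $|t|\le1/a$.
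\end{proof}

As $W_p\ge1$, the first inequality proves Proposition~\ref{prop:area}.

\subsection{Proof of Theorem~\ref{th:approx}}

For $h>0$, define
\[
\norm g_h^2=\norm g^2+h^2\norm{\nabla g}^2=\sum_j(1+h^2\nu_j)\langle g,\psi_j\rangle^2 .
\]

\begin{lemma}
\label{lem:trace}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $h>0$, $\sum_j\min\{1,h^2\nu_j\}\langle\one_S,\psi_j\rangle^2\le Cvah$.
\item If $h\le1/a$ and $g\in C^1(M)$, then $\int\sup_{|t|\le1/a}\big[g(\gamma_p(t))^2J_p(t)\big]\,d\sigma\le4h^{-1}\norm g_h^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sum is at most $v$, so assume $ah\le1$. Let $g=\min\{1,\phi_+/h\}$. The sum is at most $2\norm{\one_S-g}^2+2h^2\norm{\nabla g}^2\le4\mu(|\phi|\le h)$, and Lemma~\ref{lem:moments} applies.

(b) Given $p$ and $t$, let $\mathcal I$ be $[t,t+h]$ if $H_p(t)\ge0$, and $[t-h,t]$ otherwise. Then $\mathcal I\subset[-r/4,r/4]$, and \eqref{eq:H} gives $J_p\ge J_p(t)/2$ on $\mathcal I$. Every $C^1$ function $y$ on $\mathcal I$ satisfies $y(t)^2\le2h^{-1}\int_{\mathcal I}(y^2+h^2y'^2)$. Therefore
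\[
g(\gamma_p(t))^2J_p(t)\le\frac4h\int_{-r/4}^{r/4}\big(g^2+h^2|\nabla g|^2\big)(\gamma_p(s))\,J_p(s)\,ds .
\]
The right side does not depend on $t$. Integrate it over $\Sigma$.
\end{proof}

From now on, let $h=\nu_m^{-1/2}$ and $\theta=ah$, so that
\begin{equation}
\label{eq:theta}
\theta^2=64\log(e/v)\,\frac d{r^2\nu_m}.
\end{equation}
In the next two lemmas, assume $\theta\le1$. Fix a smooth even function $\beta\colon\R\to[0,1]$, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. Let $w_\theta$ be the probability density proportional to $w(s)\beta(\theta s)$, and set
\[
u(x)=\int w_\theta(s)\one\{\phi(x)>hs\}\,ds .
\]
Then $u\in C^1(M)$, the function $u-1/2$ has the sign of $\phi$, and
\begin{equation}
\label{eq:margin}
|u-1/2|\ge c_0\min\{1,|\phi|/h\}.
\end{equation}
We compare $T_m\one_S$ with this one-dimensional profile. The argument rests on writing a function of $\sqrt{-\Delta}$ through the wave equation, as in \citet{Cheeger1982}.

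\begin{lemma}
\label{lem:profile}
$\norm{T_m\one_S-u}_h\le C\theta^{3/2}\sqrt v$.
\end{lemma}

\begin{proof}
For $|t|\le1/a$, put
\[
y_j(t)=\int_{\{\phi>t\}}\psi_j\,d\mu,\qquad b_j(t)=\int\psi_j(\gamma_p(t))H_p(t)J_p(t)\,d\sigma .
\]
By Lemma~\ref{lem:tube}, $y_j'=-\int\psi_jJ_p\,d\sigma$, and hence $y_j''=-\int\langle\nabla\psi_j,\nabla\phi\rangle J_p\,d\sigma-b_j$. By the divergence theorem, the first term equals $\int_{\{\phi>t\}}\Delta\psi_j\,d\mu$. Thus
\begin{equation}
\label{eq:ode}
y_j''+\nu_jy_j=-b_j .
\end{equation}

Let $\xi_j=h\sqrt{\nu_j}$. For a finite sum $g=\sum g_j\psi_j$, the Cauchy--Schwarz inequality and Lemmas~\ref{lem:moments} and~\ref{lem:trace}b give $|\sum g_jb_j(t)|\le C(a^3v/h)^{1/2}\norm g_h$. By duality,
\begin{equation}
\label{eq:dual}
\sum_j\frac{b_j(t)^2}{1+\xi_j^2}\le\frac{Ca^3v}{h}.
\end{equation}

Let $\bar b_j$ be the even part of $b_j$. Solving \eqref{eq:ode} for the even part of $y_j$ gives, for $0\le t\le1/\theta$,
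\[
\frac{y_j(ht)+y_j(-ht)}2=y_j(0)\cos(\xi_jt)-h^2\int_0^t\frac{\sin(\xi_j(t-s))}{\xi_j}\,\bar b_j(hs)\,ds,
\]
where the quotient is $t-s$ if $\xi_j=0$. Integrate this against $2w_\theta(t)$ over $t\ge0$:
\begin{equation}
\label{eq:duhamel}
\langle u,\psi_j\rangle-\hat w_\theta(\xi_j)\,y_j(0)=-2h^2\int_0^{1/\theta}\Gamma(s,\xi_j)\,\bar b_j(hs)\,ds,
\end{equation}
where $\Gamma(s,\xi)=\int_s^\infty w_\theta(t)\,\xi^{-1}\sin(\xi(t-s))\,dt$. One has $|\Gamma(s,\xi)|\le\int_s^\infty t\,w_\theta(t)\,dt$, and an integration by parts gives
\[
\xi^2\,\Gamma(s,\xi)=w_\theta(s)+\int_s^\infty w_\theta'(t)\cos(\xi(t-s))\,dt .
\]
As $w$ is a Schwartz function, $(1+\xi^2)|\Gamma(s,\xi)|\le C(1+s)^{-2}$, uniformly in $\theta$. Minkowski's inequality, \eqref{eq:dual} and \eqref{eq:duhamel} now give
\[
\Big(\sum_j(1+\xi_j^2)\big[\langle u,\psi_j\rangle-\hat w_\theta(\xi_j)y_j(0)\big]^2\Big)^{1/2}\le Ch^2(a^3v/h)^{1/2}=C\theta^{3/2}\sqrt v .
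\]
It remains to replace $\hat w_\theta$ by $\hat w$. The rapid decay of $w$ and $w'$ gives
\[
(1+|\xi|)\,|\hat w_\theta(\xi)-\hat w(\xi)|\le\int_\R\big(|w_\theta-w|+|w_\theta'-w'|\big)\le C\theta^2 .
\]
Since $y_j(0)=\langle\one_S,\psi_j\rangle$ and $\sum_jy_j(0)^2=v$, the replacement costs at most $C\theta^2\sqrt v$.
\end{proof}

\begin{lemma}
\label{lem:threshold}
Let $G\in C^1(M)$ satisfy $\norm{G-u}_h\le\eta\sqrt v$, and let $|\delta|\le c_0/4$. Then
\[
\mu\big(S\triangle\{G\ge1/2+\delta\}\big)\le Cv\big(\theta|\delta|+\eta^2+\sqrt\theta\,\eta\big).
\]
\end{lemma}

\begin{proof}
Let $g=G-u$. By \eqref{eq:margin}, a point of the symmetric difference satisfies $c_0\min\{1,|\phi|/h\}\le|g|+|\delta|$. So it falls in one of three cases.

\emph{Case 1: $|\phi|\le2|\delta|h/c_0$.} By Lemma~\ref{lem:moments}, these points have measure at most $Cv\theta|\delta|$.

\emph{Case 2: $|g|\ge c_0/2$.} By Chebyshev's inequality, these points have measure at most $Cv\eta^2$.

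\emph{Case 3: $|\phi|\le h$ and $|g|\ge c_0|\phi|/(2h)$.} Let $g_p^*=\sup_{|t|\le h}|g(\gamma_p(t))|J_p(t)^{1/2}$. On $\gamma_p$ such points have $|t|\le Chg_p^*W_p^{1/2}$, and the density there is at most $W_p$. By the Cauchy--Schwarz inequality and Lemmas~\ref{lem:moments} and~\ref{lem:trace}b, their measure is at most
\[
Ch\int g_p^*W_p^{3/2}\,d\sigma\le Ch\cdot h^{-1/2}\eta\sqrt v\cdot\sqrt{av}=Cv\sqrt\theta\,\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
By \eqref{eq:theta}, the required bound is $Cv\theta^2$. If $\theta\le1$, apply Lemma~\ref{lem:threshold} with $G=T_m\one_S$, $\delta=0$ and $\eta=C\theta^{3/2}$, as Lemma~\ref{lem:profile} allows. If $\theta>1$, the measure is at most $4\norm{T_m\one_S-\one_S}^2\le4v$.
\end{proof}

\section{Upper bounds for $L_n(\lambda)$, $S_n$ and $\tilde L_n(\lambda)$}
\label{app:upper}

\subsection{Proof of Theorem~\ref{th:hdr}}

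The sets $\{Q\ge0\}$, $Q\in V_m$, have VC dimension at most $m$. So $\mathcal A_{m,I}$ has VC dimension at most $CmI\log(2I)$ \citep{Blumer1989}, and $D_n=\sup_{A\in\mathcal A_{m,I}}|P_n(A)-P(A)|$ satisfies $\E D_n\le C\sqrt{mI\log(2I)/n}$ \citep[Ch.~8]{Vershynin2018}. For every $\lambda$, the definition of $L_n(\lambda)$ gives
\[
\Ex_\lambda\big(L_n(\lambda)\big)\le\inf_{A\in\mathcal A_{m,I}}\Ex_\lambda(A)+2D_n+1/n .
\]
It remains to bound the infimum for $\lambda\in\Lambda$.

For $0\le i<I$, let $s_i=R^i\lambda$, $v_i=\mu(L(s_i))$ and $A_i=\{T_m\one_{L(s_i)}\ge1/2\}$. As $V_m$ contains the constants, $A=\bigcup_iA_i$ belongs to $\mathcal A_{m,I}$. A point of $A\setminus L(\lambda)$ lies in some $A_i\setminus L(s_i)$ and has $|f-\lambda|\le\lambda$. A point outside $A$ with $s_i\le f\le Rs_i$ lies in $L(s_i)\setminus A_i$. Hence, by Theorem~\ref{th:approx},
\[
\Ex_\lambda(A)-P(f>R^I\lambda)\le R\sum_is_i\,\mu\big(A_i\triangle L(s_i)\big)\le\frac{CRd}{r^2\nu_m}\sum_is_iv_i\log(e/v_i),
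\]
where empty level sets contribute zero. For all $y\ge0$ one has $v\log(e/v)\le v(1+y)+e^{-y}$. Taking $y=2\log(e+s_i)$ and using $R\ge2$, the last sum is at most
\[
3\int\sum_{i\colon s_i\le f}s_i\log(e+s_i)\,d\mu+\sum_i\frac{s_i}{(e+s_i)^2}\le6\,\mathcal K(f)+C .
\]
Since $\mathcal K(f)\ge1$, the result follows.\qed

\subsection{Proof of Theorem~\ref{th:explicit}}

(a) Here $f=\one_S/v$. Let $\theta$ be as in \eqref{eq:theta}, and put $\zeta=\sqrt v\,\norm{f_n-T_mf}$. Then
\[
\E\zeta^2\le\frac vn\sum_{j<m}\int\psi_j^2f\,d\mu\le\frac mn .
\]
It suffices to bound the truncated loss by $C(\theta^2+\zeta)$. This is trivial unless $\theta+\zeta\le c$, which we assume.

Let $G=vf_n$. Since $\norm g_h\le\sqrt2\norm g$ on $V_m$, Lemma~\ref{lem:profile} gives $\norm{G-u}_h\le C(\theta^{3/2}+\zeta)\sqrt v$. Moreover, $S_n=\{G\ge1/2+\delta\}$ with $2\delta=v\norm{f_n}^2-1$. As $0\le1-\hat w(\xi)^2\le C\min\{1,\xi^2\}$, Lemma~\ref{lem:trace}a gives $1-C\theta\le v\norm{T_mf}^2\le1$. Hence $|\delta|\le C(\theta+\zeta)$. Lemma~\ref{lem:threshold} then yields $\mu(S_n\triangle S)\le Cv(\theta^2+\zeta)$.

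(b) Write $L=L(\lambda)$, $v=\mu(L)$ and $g=e^{t\Delta}\one_{U_n}$, which takes values in $[0,1]$. The function $(f-\lambda)(\one_L-g)$ is nonnegative, and it is at least $|f-\lambda|/2$ on $\tilde L_n(\lambda)\triangle L$. The heat semigroup is self-adjoint and preserves constants, so
\begin{equation}
\label{eq:split}
\tfrac12\Ex_\lambda\big(\tilde L_n(\lambda)\big)\le\langle f-\lambda,\one_L-g\rangle
=\langle f,\one_L-e^{t\Delta}\one_L\rangle+\langle e^{t\Delta}f-\lambda,\one_L-\one_{U_n}\rangle .
\end{equation}

The function $\one_L-e^{t\Delta}\one_L$ is nonnegative on $L$ and nonpositive elsewhere. By Lemma~\ref{lem:trace}a with $h=\sqrt t$, the first term in \eqref{eq:split} is at most
\[
R\lambda\,\langle\one_L,\one_L-e^{t\Delta}\one_L\rangle\le CR\,\lambda v\sqrt{\log(e/v)}\,\frac{\sqrt{td}}r\le CR\,\frac{\sqrt{td\log(e+\lambda)}}r .
\]
The last step uses $v\le\min\{1,1/\lambda\}$ and the monotonicity of $v\sqrt{\log(e/v)}$. If $L$ is empty, this term vanishes.

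By the definition of $U_n$, $\langle\tilde f_n-\lambda,\one_L-\one_{U_n}\rangle\le0$. Also $\one_L\le f/\lambda$ and $\one_{U_n}\le|\tilde f_n|/\lambda$. So the second term in \eqref{eq:split} is at most
\[
\lambda^{-1}\norm{e^{t\Delta}f-\tilde f_n}\big(\norm f+\norm{\tilde f_n}\big).
\]
Finally, $\norm f^2\le R\lambda$, $\E\norm{\tilde f_n}^2\le2R\lambda$ and $\E\norm{e^{t\Delta}f-\tilde f_n}^2\le R\lambda(e^{-2t\nu_m}+m/n)$. The Cauchy--Schwarz inequality completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:eigen} and of the upper bounds in Theorem~\ref{th:minimax}}

(a) Under \ref{M2}, the heat trace $\sum_je^{-t\nu_j}$ is at most that of the round $d$-sphere of curvature $\kappa$ (\citealp{Berard1984}; see also \citealp[Sec.~1]{Milman2018}). On that sphere, the harmonics of degree $j$ have eigenvalue $\kappa j(j+d-1)\ge\kappa jd$, and their dimension is at most $\binom{d+j}j$. With $x=e^{-t\kappa d}$, this gives
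\[
(m+1)e^{-t\nu_m}\le\sum_{j\ge0}\binom{d+j}jx^j=(1-x)^{-(d+1)}.
\]
Choose $t$ so that $x=\log n/(8d)\le1/8$. The right side is then at most $e^{2dx}=n^{1/4}$, while $m+1\ge n^{1/2}$. Thus
\[
\nu_m\ge\frac{\kappa d\log n}{4\log(8d/\log n)}\ge c\kappa d\,k_n .
\]
Also $\sqrt{m/n}\le n^{-1/4}\le C/\log n\le C/k_n$.

(b) Let $q=n^{1/d}\le e^d$, so that $k_n=dq^2$. If $q<2e^6$, take $m=\lfloor e^{d/2}\rfloor$. The previous computation with $x=1/8$ gives $\nu_m\ge cd^2$, and $\sqrt{m/n}\le e^{-d/4}$. This is enough, because $k_n\le Cd$.

If $q\ge2e^6$, let $j=\lfloor d(qe^{-6}-1)\rfloor$, and let $m$ be the dimension of the space of harmonics of degree at most $j$. Then $\nu_m=(j+1)(j+d)\ge cd^2q^2$, and
\[
m\le2\binom{d+j}d\le2\big(e(1+j/d)\big)^d\le2ne^{-5d}.
\]
So $\sqrt{m/n}\le C/(de^{2d})\le C/k_n$.\qed

\medskip
The upper bounds in Theorem~\ref{th:minimax} follow from Proposition~\ref{prop:eigen} and the boundedness of both losses. For $\mathcal R^{\mathrm{unif}}$, use Theorem~\ref{th:explicit}a. For $\mathcal R^{\mathrm{hdr}}$, use Theorem~\ref{th:hdr} with $\lambda=1/2$, $R=4$ and $I=1$.

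\section{Lower bounds}
\label{app:lower}

In this appendix $M=\Sp^d\subset\R^{d+1}$, with coordinates $x_0,\dots,x_d$, and $d\ge4$. A uniform density on $S$ with $\mu(S)\ge1/2$ satisfies $f\le2$, $L(1/2)=S$ and $|f-1/2|\ge1/2$. So $\mathcal R^{\mathrm{hdr}}\ge\mathcal R^{\mathrm{unif}}/2$, and only $\mathcal R^{\mathrm{unif}}$ needs to be bounded. We construct a boundary of area of order $\sqrt d/r$ and perturb it with random polynomials.

\subsection{Auxiliary results}

\begin{lemma}
\label{lem:fano}
Let $Q$ be a probability measure, and let $A_1,\dots,A_N$ satisfy $Q(A_i)\ge1/2$ and $Q(A_i\triangle A_j)\ge\varepsilon$ for $i\ne j$. Suppose that $\log N\ge4n$. For every estimator $\hat S$ there is an $i$ such that, given $n$ observations from $Q(\cdot\mid A_i)$, one has $Q(\hat S\triangle A_i)\ge\varepsilon/2$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Each $Q(\cdot\mid A_i)$ has divergence at most $\log2$ from $Q$. By Fano's inequality \citep[Ch.~2]{Tsybakov2009}, every test between these distributions errs with average probability at least $1-(n+1)\log2/\log N\ge1/2$. Apply this to the test that selects the set nearest to $\hat S$.
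\end{proof}

We will produce separated families with the following observation.

\begin{remark}
\label{rem:packing}
Suppose that a random object is admissible with probability at least $1/2$, and that two independent copies are both admissible and close to each other with probability at most $e^{-s}$. Draw $N=\lfloor e^{s/2}/2\rfloor$ independent copies conditioned to be admissible. By the union bound, with positive probability no two of them are close.
\end{remark}

For a function $F$ on a Euclidean space or on a unit sphere, let $\Lip(\nabla F)$ be the supremum of the Lipschitz constants of the derivative of $F$ along unit speed geodesics. For $0<\rho\le1$, define
\[
[F]_\rho=\sup|F|+\rho\sup|\nabla F|+\rho^2\Lip(\nabla F).
\]
Then $[FG]_\rho\le2[F]_\rho[G]_\rho$, and restriction to the unit sphere at most doubles $[F]_\rho$.

\begin{lemma}
\label{lem:cutoff}
For every nonempty closed subset $K$ of a Euclidean space and every $\rho\le1$, there is a function $\chi$ with values in $[0,1]$ such that $\chi=0$ on $K$, $\chi=1$ where $\dist(\cdot,K)\ge\rho$, and $[\chi]_\rho\le C$.
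\end{lemma}

\begin{proof}
Let $q=\min\{\rho,\dist(\cdot,K)\}$ and
\[
\tilde q(x)=\sup_z\inf_y\big[q(y)+|z-y|^2/\rho-2|z-x|^2/\rho\big].
\]
This function is $1$-Lipschitz and within $\rho/4$ of $q$. By the theorem of \citet{Lasry1986}, valid in any Hilbert space, $\Lip(\nabla\tilde q)\le4/\rho$. Compose $\tilde q/\rho$ with a fixed smooth nondecreasing function equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$.
\end{proof}

\begin{lemma}
\label{lem:roll}
Let $r<\pi/2$, and let $\Phi\in C^{1,1}(\Sp^d)$ satisfy $|\nabla\Phi|>\Lip(\nabla\Phi)\tan r$ on $\{\Phi=0\}$. Then $\{\Phi\ge0\}$ and $\{\Phi\le0\}$ belong to $\Sr$.
\end{lemma}

\begin{proof}
By compactness, the hypothesis holds with some $r'\in(r,\pi/2)$. Let $\Phi(p)=0$ and $\mathbf n=\nabla\Phi(p)/|\nabla\Phi(p)|$. Consider the closed ball of radius $r'$ centered at $\exp_p(r'\mathbf n)$. By the spherical law of cosines, its points other than $p$ have the form $\exp_p(s\mathbf u)$, with $|\mathbf u|=1$, $s>0$ and $\langle\mathbf u,\mathbf n\rangle\ge\tan(s/2)\cot r'$. At such a point,
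\[
\Phi\ge\tfrac12s^2\big(|\nabla\Phi(p)|\cot r'-\Lip(\nabla\Phi)\big)>0 .
\]
Likewise, $\Phi<0$ on the opposite ball, except at $p$.

A point at distance greater than $r$ from $\{\Phi=0\}$ is the center of a closed $r$-ball on which $\Phi$ has constant sign. Any other point is $\exp_p(\pm s\mathbf n)$, for some $p$ as above and $0\le s\le r$. It lies in the closed $r$-ball centered at $\exp_p(\pm(r+\min\{s,r'-r\})\mathbf n)$. This ball is contained in the corresponding ball of radius $r'$, and it misses $p$ if $s>0$.
\end{proof}

\subsection{A boundary with maximal area}

An oscillating function has large level sets, but their curvature blows up near its critical points. In the next construction, one coordinate is reserved for removing these critical points. The function is left unchanged on a fixed proportion of the sphere.

\begin{lemma}
\label{lem:base}
For $0<\rho\le1/7$ there is a function $F$ on $\Sp^d$ such that:
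\begin{enumerate}[label=(\alph*)]
\item $[F]_\rho\le C$, and $\rho|\nabla F|\ge c$ on $\{|F|\le2\}$.
\item For every $0<\tau\le d^{-1/2}$ there is $b\in[-1,1]$ with $\mu(|F-b|\le\tau)\ge c\tau\sqrt d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=(\sin t,\xi\cos t)$, with $|t|\le\pi/2$ and $\xi\in\Sp^{d-1}$. Under $\mu$, the variables $t$ and $\xi$ are independent and $\xi$ is uniform. Put $\omega=\sqrt d/\rho$ and
\[
G(\xi)=\frac1d\sum_{j=1}^d\sin(\omega\xi_j).
\]
Then $|G|\le1$, $\rho|\nabla G|\le1$ and $[G]_\rho\le C$, where $\nabla$ is the gradient on $\Sp^{d-1}$. By symmetry under changes of sign of the coordinates, $\E G^2\le1/d$ and
\[
\rho^2\,\E|\nabla G|^2=\E\cos^2(\omega\xi_1)-\frac1d\,\E\Big(\sum_j\xi_j\cos(\omega\xi_j)\Big)^2\ge\E\cos^2(\omega\xi_1)-\frac1d .
\]
The distribution of $\xi_1$ is symmetric and unimodal, so it is a mixture of centered uniform distributions. Hence $\E\cos(2\omega\xi_1)\ge\inf_y(\sin y)/y\ge-1/4$, and $\rho^2\E|\nabla G|^2\ge3/8-1/4=1/8$. It follows that $K=\{\rho|\nabla G|\ge1/4\}$ has probability at least $1/16$. By Chebyshev's inequality, $K_0=K\cap\{|G|\le6/\sqrt d\}$ has probability at least $1/16-1/36>0$.

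The set $\{\rho|\nabla G|\le1/8\}$ is at distance at least $c\rho$ from $K$. Lemma~\ref{lem:cutoff} gives a function $\chi\colon\Sp^{d-1}\to[0,1]$, equal to $1$ on the former set and to $0$ on $K$, with $[\chi]_\rho\le C$. Since $\chi\ge0$, Taylor's formula along geodesics gives $\rho|\nabla\chi|\le C\sqrt\chi$.

Choose an odd multiple $t_0$ of $\pi\rho/2$ in $[1/2,1]$. Let $s(t)=\sin(t/\rho)$ on $[-t_0,t_0]$, extended continuously by constants. This function is $C^{1,1}$, because $s'(\pm t_0)=0$. Let $\vartheta$ be the odd function with $\vartheta(s)=320(s-1/2)_+^3$ for $s\ge0$. Fix a smooth cutoff $\beta_1$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-3/2,3/2]$. Define
\[
F=\beta_1(t)\big[G(\xi)+\chi(\xi)s(t)\big]+\vartheta(s(t)).
\]
On $\{|t|\le3/2\}$, the first two derivatives of $x\mapsto(t,\xi)$ have operator norms at most $C$. Beyond that region $F$ is locally constant. So $[F]_\rho\le C$.

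If $|F|\le2$, then $|\vartheta(s(t))|\le4$ and therefore $|s(t)|<3/4$. At such a point $|t|<t_0$, $\beta_1=1$ and $\rho|s'(t)|\ge1/2$. Consequently,
\[
\rho|\partial_tF|=\rho|s'|\,(\chi+\vartheta'(s))\ge\chi/2,\qquad
\rho|\nabla_\xi F|\ge\rho|\nabla G|-C\sqrt\chi .
\]
If $\chi$ is below a small universal constant, then $\rho|\nabla G|>1/8$ and the second quantity is at least $1/16$. Otherwise the first is at least $c$. This proves (a).

The density of $t$ is even and decreases with $|t|$. For each integer $i\ge0$ with $i\pi\rho<t_0$, one has $|s(t)|\le1/2$ on the first sixth of $[i\pi\rho,(i+1)\pi\rho]$. Hence the event $\{|s(t)|\le1/2\}$ has probability at least $\mu(|t|\le1/2)/6\ge1/(6\pi)$. If it occurs and $\xi\in K_0$, then $F=G$. So $|F|\le\min\{1,6/\sqrt d\}$ on a set of measure at least $c$. This range of values is covered by at most $7/(\tau\sqrt d)$ intervals of length $2\tau$ centered in $[-1,1]$, and (b) follows.
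\end{proof}

\subsection{Random perturbations}

For an even integer $k\ge2$, consider the Kostlan polynomial
\[
g(x)=\sum_{i_1,\dots,i_k=0}^dY_{i_1\cdots i_k}\,x_{i_1}\cdots x_{i_k},\qquad x\in\Sp^d,
\]
with independent standard Gaussian coefficients. Its covariance $\langle x,y\rangle^k$ is nonnegative. By Schur's test, the linear map $Y\mapsto g\in L^2(\mu)$ has squared norm at most
\begin{equation}
\label{eq:sigmak}
\sigma_k^2=\int x_0^k\,d\mu=\prod_{i=1}^{k/2}\frac{2i-1}{d+2i-1}.
\end{equation}
A bound on the derivatives of $g$ over the whole sphere would cost a factor $\sqrt{\log k}$. We avoid it by cutting $g$ off where its derivatives are atypical.

\begin{lemma}
\label{lem:field}
Let $\ell=k^{-1/2}$ and $0<\eta<1$. There is a random closed set $K(g)\subset\Sp^d$ that contains each given point with probability at least $1-\eta$, and on which $g$ coincides with a function $\tilde g$ satisfying $[\tilde g]_\ell\le C\sqrt d/\eta$.
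\end{lemma}

\begin{proof}
Extend $g$ by $g(y)=g(y/|y|)$. Its covariance is $q(y,y')^k$, where $q(y,y')=\langle y,y'\rangle/(|y||y'|)$. Let $|y|\ge1/2$, $i\le3$ and $|u_1|,\dots,|u_i|\le1$. The variance of $D^ig(y)[u_1,\dots,u_i]$ is a derivative of order $2i$ of $q^k$ at $y'=y$. There $q=1$, its first derivatives vanish, and its directional derivatives up to order six are bounded by $C$. So every nonzero term in the Fa\`a di Bruno formula has at most $i$ factors that are derivatives of $q$. The variance is therefore at most $Ck^i$.

Fix $x\in\Sp^d$ and $i\le2$. The Gaussian process $\ell^iD^ig(y)[u_1,\dots,u_i]$, indexed by $|y-x|\le\ell/2$ and $|u_j|\le1$, has bounded variance. Its increments have standard deviation at most $C(|y-y'|/\ell+\sum_j|u_j-u_j'|)$. The Sudakov--Fernique inequality \citep[Ch.~7]{Vershynin2018} compares it with a linear process on a product of three unit balls of $\R^{d+1}$. Hence
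\[
g^*(x)=\max_{i\le2}\ \sup_{|y-x|\le\ell/2}\ell^i\norm{D^ig(y)}_{\rm op}
\]
has expectation at most $C_0\sqrt d$. Let $K(g)=\{g^*\le C_0\sqrt d/\eta\}$, and apply Markov's inequality. Take $\tilde g=(1-\chi)g$, where $\chi$ is given by Lemma~\ref{lem:cutoff} for $K(g)$ at scale $\ell/4$. If $K(g)$ is empty, take $\tilde g=0$.
\end{proof}

\begin{lemma}
\label{lem:degree}
There is a constant $C_1\ge1$ with the following property. If $r\le1/2$, $k\ge C_1/r^2$ is even and $1/(k\sigma_k^2)\ge C_1n$, then $\mathcal R^{\mathrm{unif}}\ge c/(r^2k)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a stable family of rolling sets.} Let $F$ be as in Lemma~\ref{lem:base}, let $|b|\le1$, and let $[W]_\rho\le c_1$, with $c_1$ small. The zeros of $\Phi=F-b+W$ lie in $\{|F|\le2\}$. There $|\nabla\Phi|\ge c/\rho$, while $\Lip(\nabla\Phi)\le C/\rho^2$. So Lemma~\ref{lem:roll} applies with radius $c_2\rho$. If $r\le c_2/7$, take $\rho=r/c_2$.

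If $c_2/7<r\le1/2$, take instead $\rho=1$, $F=x_0$ and $b=0$. For $c_1$ small, $|\nabla\Phi|\ge0.9$ on $\{\Phi=0\}$ and $\Lip(\nabla\Phi)\le1.1$. As $1.1\tan(1/2)<0.9$, Lemma~\ref{lem:roll} applies with radius $r$. The conclusion of Lemma~\ref{lem:base}b also holds, because the density of $x_0$ is at least $c\sqrt d$ on $[-d^{-1/2},d^{-1/2}]$.

In both cases $cr\le\rho\le Cr$, and $\{\Phi\ge0\}$ and $\{\Phi\le0\}$ belong to $\Sr$ whenever $[W]_\rho\le c_1$.

\emph{Step 2: the random sets.} Let $\zeta(y)=\min\{1,(y-1)_+\}$ and $p=(\E\,\zeta(Y_0))^2>0$, where $Y_0$ is standard Gaussian. Apply Lemma~\ref{lem:field} with $\eta=p/16$. For $C_1$ large one has $\ell\le\rho$. Put
\[
\tau=\frac{c_3\,\ell^2}{\rho^2\sqrt d}.
\]
For $c_3$ small, $\tau\le d^{-1/2}$ and $[\tau\tilde g]_\rho\le\tau(\rho/\ell)^2[\tilde g]_\ell\le c_1$. Choose $b$ as above so that $\Xi=\{|F-b|\le\tau\}$ satisfies
\begin{equation}
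\label{eq:Xi}
\mu(\Xi)\ge c\tau\sqrt d\ge\frac c{r^2k}.
\end{equation}
By Step 1, the set $S_g=\{F-b+\tau\tilde g\ge0\}$ belongs to $\Sr$.

\emph{Step 3: separation.} Write $\mu_\Xi=\mu(\cdot\mid\Xi)$. Call $g$ admissible if $\mu_\Xi(K(g)^c)\le p/8$. By Markov's inequality, this has probability at least $1/2$. For an independent copy $g'$, let
\[
D=\int\zeta(g)\,\zeta(-g')\,d\mu_\Xi .
\]
Then $\E D=p$. By \eqref{eq:sigmak}, $D$ is a Lipschitz function of the Gaussian coefficients, with constant $\sigma_k\sqrt{2/\mu(\Xi)}$. Gaussian concentration shows that $D\le p/2$ has probability at most $\exp(-c\,\mu(\Xi)/\sigma_k^2)$.

A point of $\Xi\cap K(g)\cap K(g')$ with $g>1$ and $g'<-1$ lies in $S_g\setminus S_{g'}$. So, if $g$ and $g'$ are admissible and $D>p/2$, then $\mu(S_g\triangle S_{g'})\ge p\,\mu(\Xi)/4$. By Remark~\ref{rem:packing} and \eqref{eq:Xi}, there are $N$ sets $S_g$ with this pairwise separation, where
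\[
\log N\ge\frac c{k\sigma_k^2}-C .
\]
Replacing all of them by the closures of their complements if necessary, we may assume that at least half have measure at least $1/2$. This preserves both the separation and membership in $\Sr$. For $C_1$ large, $\log(N/2)\ge4n$. Lemma~\ref{lem:fano} with $Q=\mu$ and \eqref{eq:Xi} give the result.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{th:minimax}}

For $k=2j$, \eqref{eq:sigmak} gives $\sigma_k^{-2}=(k+1)\Pi_j$, where $\Pi_j=\prod_{i=1}^j\big(1+\frac{d-2}{2i+1}\big)$. We claim that, for a large constant $C_2$,
\begin{equation}
\label{eq:claim}
\Pi_j\ge C_1n\qquad\text{whenever }j\ge C_2k_n .
\end{equation}
Given the claim, Lemma~\ref{lem:degree} with $j=\lceil\max\{C_2k_n,C_1/r^2\}\rceil$ proves the theorem.

Bounding each factor by the last one, or using $\log(1+y)\ge y/(1+y)$, gives respectively
\begin{equation}
\label{eq:Pi}
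\log\Pi_j\ge j\log\Big(1+\frac d{6j}\Big),\qquad
\log\Pi_j\ge\sum_{i=1}^j\frac{d-2}{d+2i-1}\ge\frac{d-2}2\log\frac jd .
\end{equation}

\emph{Case 1: $e^d<n\le e^{d^2}$.} The second bound gives $\Pi_j\ge C_2^{d/4}n^{1-2/d}\ge C_2^{d/4}e^{-2d}n$, which implies \eqref{eq:claim}.

\emph{Case 2: $d\le n\le e^d$.} Let $C_3=1+\log C_1$ and $x=C_2k_n$. It suffices to show that $\log\Pi_j\ge C_3\log n$. If $x\ge e^{4C_3}d$, this follows from the second bound in \eqref{eq:Pi}. Otherwise, put $y=\log(ed/\log n)\ge1$. The first bound in \eqref{eq:Pi} increases with $j$, so
\[
\frac{\log\Pi_j}{\log n}\ge\frac{C_2}y\log\Big(1+\frac d{6x}\Big),
\qquad\text{where}\quad
\frac d{6x}=\frac{ye^y}{6eC_2}\ge\frac{e^{-4C_3}}6 .
\]
If $y\ge2\log(6eC_2)$, this lower bound is at least $C_2/2$. If not, it is at least
\[
\frac{C_2\log(1+e^{-4C_3}/6)}{2\log(6eC_2)}.
\]
Both quantities exceed $C_3$ for $C_2$ large.\qed

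\subsection{Proof of Proposition~\ref{prop:curse}}

We use that a ball of radius $s\le\pi/2$ in $\Sp^d$ has measure at most $\sin^ds\le s^d$.

(a) Consider the hemisphere $\{x_0\le0\}$ and its union with $B_r[(1,0,\dots,0)]$. Both sets belong to $\Sr$, and their Hausdorff distance is $\pi/2$. The total variation distance between the laws of the two samples is at most $2nr^d\le1/2$. The usual two-point argument gives the result.

(b) Let $q\le(2r)^d$ be the measure of a ball of radius $2r$. Under the first condition, let $S$ be the union of $\lceil1/q\rceil$ closed balls of radius $2r$ with independent uniform centers. Under the second, let $S$ be the complement of the union of $\lceil1/(2q)\rceil$ such open balls. In each case the required rolling condition holds, and each point belongs to $S$ with a probability in $[0.6,0.64]$.

Moving one center changes $S$ by a set of measure at most $2q$. By the bounded differences inequality, $\mu(S)\ge1/2$ with probability at least $1/2$. By the same inequality, two independent copies satisfy $\mu(S\triangle S')\ge1/4$ except with probability $e^{-c/q}$. Apply Remark~\ref{rem:packing} and Lemma~\ref{lem:fano}.

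(c) A maximal family of points at mutual distances greater than $5r$ has cardinality $N\ge(5r)^{-d}\ge16$. Every union of closed $r$-balls centered at some of these points belongs to $\Sr$. By the Varshamov--Gilbert bound \citep[Ch.~2]{Tsybakov2009}, there are at least $2^{N/8}$ subfamilies that differ pairwise in at least $N/8$ points. After complementing all of them if necessary, at least half contain $N/2$ points or more. Apply Lemma~\ref{lem:fano} to the corresponding unions, with $Q$ uniform on the union of all $N$ balls.\qed

\end{document}
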